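\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\dchi}{\delta_{\chi}}

\title{The Chromatic Thresholds of Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic threshold of an $r$-uniform hypergraph $F$ is the normalized minimum degree above which $F$-free hypergraphs have bounded chromatic number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris proved that among graphs of any given chromatic number at least three it takes exactly three values. We extend this trichotomy to every uniformity. For each $r\ge3$ we determine the chromatic threshold of the $r$-uniform expansion of every graph of sufficiently large chromatic number. There are three values for each chromatic number, and they can be irrational. They come from one formula, which for $r=2$ returns the values for graphs. The hypothesis on the chromatic number cannot be dropped: the $3$-uniform expansions of $4$-chromatic graphs have at least four different thresholds.
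\end{abstract}

\section{Introduction}

Erd\H{o}s and Simonovits~\cite{ES} asked how large the minimum degree of a triangle-free graph on $n$ vertices must be to keep its chromatic number bounded. A construction of Hajnal shows that $(1/3-\epsilon)n$ is not enough, and Thomassen~\cite{Th} proved that $(1/3+\epsilon)n$ is. The question makes sense with any graph or hypergraph in place of the triangle.

\begin{defi}
An \emph{$r$-graph} is an $r$-uniform hypergraph. Its \emph{chromatic number} $\chi$ is the least number of colors in a vertex coloring with no monochromatic edge. The \emph{chromatic threshold} $\dchi(F)$ of an $r$-graph $F$ is the infimum of all $d\ge0$ for which the $F$-free $r$-graphs $H$ having every vertex in at least $d\binom{|V(H)|}{r-1}$ edges have bounded chromatic number.
\end{defi}

Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Ni} found the thresholds of cliques. Building on work of \L{}uczak and Thomass\'e~\cite{LT}, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} then proved that every graph $G$ with $\chi(G)=m+3\ge3$ satisfies
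\begin{equation}\label{eq:graphs}
 \dchi(G)\in\left\{\frac{m}{m+1},\ \frac{2m+1}{2m+3},\ \frac{m+1}{m+2}\right\},
\end{equation}
and they described the graphs attaining each value.

Balogh, Butterfield, Hu, Lenz and Mubayi~\cite{BBHLM} began the study of $r\ge3$. They gave bounds for several hypergraphs and asked which $F$ have threshold zero. Balogh and Lenz~\cite{BL} found a necessary condition and a sufficient condition, and Gishboliner and Wei~\cite{GW} recently settled the question. They proved that $\dchi(F)=0$ if and only if $V(F)$ has a partition $V_1,\dots,V_r$ with the following properties. Every edge lies in $V_1$ or meets all parts, and $F[V_1]$ is a hyperforest. Moreover, each component of $F[V_1]$ can be $r$-colored, with all edges rainbow, so that every vertex outside $V_1$ shares edges with at most one of its color classes.

That theorem generalizes the value $0$ in \eqref{eq:graphs}. We are concerned with the positive values. An explicit answer for all $r$-graphs is out of reach, since even the Tur\'an density, which is the trivial upper bound, is rarely known. We therefore work with a class which contains an $r$-uniform version of every graph.

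\begin{defi}
The \emph{expansion} $G^{(r)}$ of a graph $G$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge, with disjoint sets used for different edges.
\end{defi}

The Tur\'an problem for expanded cliques was solved by Mubayi~\cite{Mu} and Pikhurko~\cite{Pi}, and these hypergraphs are among those considered in~\cite{BBHLM}.

\begin{problem}\label{prob}
Determine $\dchi(G^{(r)})$. In particular, does the trichotomy \eqref{eq:graphs} extend to expansions?
\end{problem}

Our answer needs two definitions. Throughout the paper $k=r-1$.

\begin{defi}
Let $\chi(G)=m+3$. A \emph{forest decomposition} of $G$ is a partition $V(G)=T\cup I_0\cup\dots\cup I_m$ in which $G[T]$ is a forest and each $I_i$ is independent. We call $G$ \emph{$r$-separable} if it has such a decomposition together with a proper $r$-coloring of $G[T]$ such that, for each $y\in I_0$ and each component of $G[T]$, all neighbors of $y$ in that component have the same color. Put
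\[
 \tau(G)=\begin{cases}
 0&\text{if $G$ is $r$-separable,}\\
 1/r&\text{if $G$ has a forest decomposition but is not $r$-separable,}\\
 1&\text{if $G$ has no forest decomposition.}
 \end{cases}
\]
\end{defi}

\begin{defi}
Let $e_k$ be the $k$th elementary symmetric polynomial, and write $a^{[j]}$ for $j$ arguments equal to $a$. For $m\ge1$ and $0\le\tau\le1$, define
\[
 \Lambda(\tau)=k!\max_{\substack{ma+b+c=1\\ 0\le b,c\le a}}
 \min\left\{e_k(a^{[m]},\tau b),\ e_k(a^{[m-1]},b,c)\right\}.
\]
\end{defi}

\begin{thm}\label{main}
For every $r\ge3$ there is an $m_0$ such that, for all $m\ge m_0$, every graph $G$ with $\chi(G)=m+3$ satisfies
\[
 \dchi(G^{(r)})=\Lambda(\tau(G)).
\]
Moreover $\Lambda(0)<\Lambda(1/r)<\Lambda(1)$, and
\[
 \Lambda(1)=\frac{k!\binom{m+1}{k}}{(m+2)^k},\qquad
 \Lambda(0)=\frac{k!\binom mk}{(m+2x)^k},\quad\text{where }\
 x=\left(1+\sqrt{\frac m{m-k+1}}\right)^{-1}.
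\]
\end{thm}

All three values occur. The join of $C_5$ and $K_m$ has $\tau=0$, the clique $K_{m+3}$ has $\tau=1/r$, and the complete $(m+3)$-partite graph with parts of size two has $\tau=1$. In particular, Theorem~\ref{main} gives the thresholds of all large expanded cliques.

For $r=2$ the same definitions reproduce the three classes of~\cite{ABGKM} and the values \eqref{eq:graphs}. For $r\ge3$ there are two differences. First, the lowest value exceeds the Tur\'an density $k!\binom mk/(m+1)^k$ of $K_{m+2}^{(r)}$, while for graphs the two agree. For $r=3$ it is the irrational number
\[
 \frac{m(m-1)}{\bigl(2\sqrt{m(m-1)}-m+2\bigr)^2}.
\]
Second, the middle value is not attained with $b=a$, as it is for graphs. For $r=3$ the optimal ratios $b/a$ and $c/a$ tend to $12/13$ and $5/13$.

We do not compute $m_0$, and Problem~\ref{prob} remains open for $r<\chi(G)<m_0+3$. The trichotomy can fail in that range.

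\begin{prop}\label{small}
The $3$-uniform expansions of $4$-chromatic graphs have at least four different chromatic thresholds.
\end{prop}

Section~\ref{sec:lower} contains the construction. In Section~\ref{sec:reduce} we reduce the upper bound to an extremal problem about weighted graphs. These two sections apply to all $m\ge1$, and they adapt methods of \cite{ABGKM,BL,GW,LT}. The main difficulty is the extremal problem, which we solve in Section~\ref{sec:weighted}. For $r=2$ it is linear. For $r\ge3$ the degree of a vertex counts the cliques in its neighborhood, and symmetrization does not preserve the minimum of these counts. We symmetrize a suitable weighted sum of degrees instead.

\section{Construction for the lower bound}\label{sec:lower}

As in~\cite{BL}, we attach a small hypergraph of large girth and large chromatic number to a complete multipartite one. A \emph{cycle} of length $j\ge2$ consists of distinct vertices $v_1,\dots,v_j$ and distinct edges $E_1,\dots,E_j$ with $v_i,v_{i+1}\in E_i$, indices modulo $j$. The next lemma uses the shift hypergraph construction of Gishboliner and Wei~\cite[Section 2]{GW}. We apply a plurality rule, which they suggest in a footnote, to get the best possible density $1/r$.

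\begin{lemma}\label{base}
For all integers $K,L\ge2$ and every $\epsilon>0$ there are an $r$-graph $B$, a finite nonempty set $Z$, and sets $Z(v)\subseteq Z$ for $v\in V(B)$ such that
\begin{enumerate}
\item[(i)] $\chi(B)>K$, and $B$ has no cycle of length at most $L$;
\item[(ii)] $|Z(v)|\ge(1/r-\epsilon)|Z|$ for all $v$;
\item[(iii)] if $T$ is a tree with at most $L$ vertices and $T^{(r)}\subseteq B$, then $T$ has a proper $r$-coloring in which $Z(u)\cap Z(v)=\emptyset$ whenever $u$ and $v$ have different colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a large multiple of $r$ and let $M$ be much larger. The vertices of the shift hypergraph $S$ are the $q$-subsets of $[M]$. Each sequence $a_1<\dots<a_{q+r-1}$ gives an edge $\{A_1,\dots,A_r\}$, where $A_i=\{a_i,\dots,a_{i+q-1}\}$. By Ramsey's theorem, $\chi(S)>K$.

Let $Z=2^{[M]}$. For $A\in V(S)$, $z\in Z$ and $j\in\mathbb Z_r$, let $n_j(A,z)$ count the elements of $A\cap z$ whose position in $A$ is $j$ modulo $r$. Put
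\[
 Z(A)=\{z: n_0(A,z)>n_j(A,z)+2L\text{ for all }j\ne0\}.
\]
For uniformly random $z$, the $r$ counts are independent binomial variables with parameters $q/r$ and $1/2$. Hence $|Z(A)|/|Z|\to1/r$ as $q\to\infty$. For two vertices $A_i,A_{i'}$ of an edge,
\begin{equation}\label{eq:shift}
 |n_j(A_i,z)-n_{j+i-i'}(A_{i'},z)|\le1,
\end{equation}
since the two sets of elements being tested differ by at most one exchange.

To obtain $B$, replace every vertex of $S$ by $n$ copies, and keep each resulting edge independently with probability $n^{1-r+1/(2L)}$. The expected number of cycles of length at most $L$ is $O(\sqrt n)$. By Chernoff's inequality and a union bound, with high probability any $r$ sets of size at least $n/K$, one in each class of an edge of $S$, span more than $n$ edges. For large $n$, fix an outcome with this property and fewer than $n$ short cycles, and delete an edge from each short cycle. Given a $K$-coloring of $B$, color each vertex of $S$ by the most frequent color among its copies. A monochromatic edge of $S$ then yields one of $B$. This proves (i). Each vertex of $B$ inherits $n_j$ and $Z(\cdot)$ from its original, which gives (ii).

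For (iii), define $c:V(T)\to\mathbb Z_r$ as follows. Color one vertex arbitrarily. If $uv\in E(T)$ and the corresponding edge of $B$ has $u$ over $A_i$ and $v$ over $A_{i'}$, require $c(v)-c(u)=i-i'$. This coloring is proper. Now let $u,v$ be any vertices of $T$ with $d=c(v)-c(u)\ne0$. By \eqref{eq:shift}, $|n_j(u,z)-n_{j+d}(v,z)|\le L$ for all $j$ and $z$. If $z\in Z(u)$, then
\[
 n_d(v,z)\ge n_0(u,z)-L>n_{-d}(u,z)+L\ge n_0(v,z),
\]
so $z\notin Z(v)$.
\end{proof}

\begin{lemma}\label{lower}
If $\chi(G)=m+3\ge4$, then $\dchi(G^{(r)})\ge\Lambda(\tau(G))$.
\end{lemma}

\begin{proof}
Let $\tau=\tau(G)$ and let $a,b,c$ attain $\Lambda(\tau)$. Fix $K$ and $\epsilon$, and apply Lemma~\ref{base} with $L=|V(G)|$. Take disjoint new sets $P_1,\dots,P_m$ of size $(a+o(1))n$, $P_0$ of size $(b+o(1))n$, and $D$ of size $(c+o(1))n$, where $n\to\infty$. Regard $P_0$ as a balanced blowup of $Z$. For $v\in V(B)$, let $P_0(v)$ be empty if $\tau=0$, the blowup of $Z(v)$ if $\tau=1/r$, and all of $P_0$ if $\tau=1$. The edges of $H$ are
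\begin{itemize}
\item the edges of $B$,
\item the $r$-sets meeting $r$ of the sets $P_0,\dots,P_m,D$, and
\item the sets $\{v\}\cup Q$, where $v\in V(B)$ and $Q$ is a $k$-set meeting $k$ of the sets $P_0(v),P_1,\dots,P_m$.
\end{itemize}
Then $\chi(H)>K$. Vertices of $B$ have degree at least $(e_k(a^{[m]},\tau b)-\epsilon-o(1))n^k$. Since $b,c\le a$, all other vertices have degree at least $(e_k(a^{[m-1]},b,c)-o(1))n^k$. It remains to show that $H$ is $G^{(r)}$-free.

Suppose that $G^{(r)}\subseteq H$. Let $I_i=V(G)\cap P_i$ and $T=V(G)\cap(V(B)\cup D)$. Each $I_i$ is independent in $G$. An edge of $H$ with two vertices in $V(B)\cup D$ is an edge of $B$, so a cycle in $G[T]$ would give a short cycle in $B$. Thus we have a forest decomposition, which is a contradiction if $\tau=1$.

If $\tau=1/r$, color the nontrivial components of $G[T]$ by Lemma~\ref{base}(iii). Two vertices of a component with a common neighbor in $I_0$ have intersecting sets $Z(\cdot)$, so they have the same color. Hence $G$ is $r$-separable, a contradiction.

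If $\tau=0$, then $G[T\cup I_0]$ is the disjoint union of a forest inside $V(B)$ and a bipartite graph between $P_0$ and $D$. So $\chi(G)\le m+2$, again a contradiction.
\end{proof}

\section{From hypergraphs to weighted graphs}\label{sec:reduce}

\begin{defi}
Let $W=\{0,\frac1r,\frac12,1-\frac1r,1\}$. A \emph{weighted graph} is a graph $\Gamma$ in which every vertex $x$ has a \emph{mass} $\mu_x\ge0$ and a \emph{weight} $w_x\in W$. For $z\in\mathbb R^{V(\Gamma)}$, let $p_j(z)$ be the sum of $\prod_{x\in K}z_x$ over the $j$-vertex cliques $K$ of $\Gamma$. The \emph{value} of the weighted graph is
\[
 \min\Bigl\{p_k(w\mu),\ \min_x p_k(\mu\mathbf 1_{N(x)})\Bigr\},
\]
where vectors are multiplied coordinatewise. The weighted graph is \emph{$\tau$-admissible} if $\Gamma$ is $K_{m+3}$-free and, in the case $\tau<1$, every clique has at most $m+1$ vertices of positive weight and has total weight at most $m+\tau$.
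\end{defi}

In the construction above, the masses are the part sizes and the weights are the proportions of the parts seen by a vertex of $B$. We will extract such an object from any dense $G^{(r)}$-free hypergraph of large chromatic number.

We first need to embed trees while keeping track of common neighborhoods. Hypertrees are embedded in hypergraphs of large chromatic number in \cite[Section 3]{BL} and \cite[Section 3.1]{GW}. The following version uses the same device as the latter, namely a sparse digraph which covers the unusable edges.

\begin{lemma}\label{tree}
Let $T$ be a tree with at least one edge and a proper coloring $c:V(T)\to[r]$, and let $\eta>0$. There are $\gamma>0$ and $K$ with the following property. Let $H$ be an $r$-graph with $\chi(H)>K$. Suppose that each edge $e$ is ordered and is assigned a subset $Y_e$ of a fixed finite probability space, with $\Pr(Y_e)\ge\eta$. Then $H$ contains a copy of $T^{(r)}$ such that
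\begin{enumerate}
\item[(i)] each $x\in V(T)$ is in position $c(x)$ in every edge of the copy containing it, and
\item[(ii)] the intersection of the sets $Y_e$ over the edges of the copy has probability at least $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction, the case of one edge being trivial. Let $T'$ be $T$ minus a leaf, and let $x$ be the neighbor of that leaf. Let $\gamma',K'$ be the constants for $T'$ and $\eta/2$, and put $\gamma=\eta\gamma'/2$.

Call a set $Y$ with $\Pr(Y)\ge\gamma'$ \emph{blocked at $v$} if there is a set $A\not\ni v$ of at most $r|V(T)|$ vertices such that $\Pr(Y\cap Y_e)<\gamma$ for every edge $e$ which misses $A$ and has $v$ in position $c(x)$. For each $v$, take a maximal family of disjoint sets blocked at $v$. It has at most $1/\gamma'$ members. Let $Q_v$ be their union, and let $A_v$ be the union of the corresponding sets $A$.

Join every $v$ to the vertices of $A_v$. This graph has an orientation with outdegrees at most $\Delta=\lfloor r|V(T)|/\gamma'\rfloor$, so it is $(2\Delta+1)$-colorable. With $K=(2\Delta+1)K'$, one of its color classes $X$ satisfies $\chi(H[X])>K'$. If an edge $e\subseteq X$ has $v$ in position $c(x)$, then $e$ misses $A_v$. So $Y'_e=Y_e\setminus Q_v$ has probability at least $\eta-\gamma/\gamma'=\eta/2$.

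By induction, $H[X]$ has a copy of $T'^{(r)}$ satisfying (i) whose sets $Y'_e$ have an intersection $Y$ with $\Pr(Y)\ge\gamma'$. Let $v$ be the image of $x$. Since $Y\cap Q_v=\emptyset$, maximality implies that $Y$ is not blocked at $v$. So some edge $e$ has $v$ in position $c(x)$, misses the rest of the copy, and satisfies $\Pr(Y\cap Y_e)\ge\gamma$. Adding $e$ completes the copy of $T^{(r)}$.
\end{proof}

\begin{lemma}\label{reduce}
Let $\chi(G)=m+3\ge4$ and $0\le d<\dchi(G^{(r)})$. Then there is a $\tau(G)$-admissible weighted graph of total mass $1$ and value greater than $d/k!$.
\end{lemma}

\begin{proof}
For some $\epsilon>0$ there are $G^{(r)}$-free $r$-graphs $H$ with $n$ vertices, minimum degree at least $(d+2\epsilon)\binom nk$, and arbitrarily large chromatic number. Put
\[
 s=|V(G)|,\qquad f=rs^2,\qquad \eta=\epsilon/(10\,k!).
\]
Choose $\gamma\le\eta/2$ and $K$ so that Lemma~\ref{tree} holds, with $(\eta/r)^s$ in place of $\eta$, for all colored trees with at most $s$ vertices. Put
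\[
 \gamma_*=\gamma^s,\qquad J=\lceil2/(\eta\gamma_*)\rceil,\qquad\beta=(\eta/2)^J.
\]
Let $\xi\le\eta$ be sufficiently small in terms of these constants. Finally take $H$ with $\chi(H)$, and hence $n$, sufficiently large.

Let $\partial$ be the graph of pairs lying in more than $fn^{r-3}$ edges of $H$, and write $N(v)$ for neighborhoods in $\partial$. Every edge of $\partial$ extends to an edge of $H$ avoiding any $f$ other vertices. In particular $\partial$ is $G$-free. At most $fn^k$ edges of $H$ contain a pair outside $\partial$. Call a vertex \emph{typical} if it lies in at most $\eta n^k$ of these edges. All but at most $rf/\eta$ vertices are typical.

Apply the degree form of the regularity lemma~\cite{KS} to $\partial$. It gives a partition into a set $V_*$ of size at most $\xi n$ and clusters $V_1,\dots,V_t$ of equal size, with $t$ bounded in terms of $\xi$. It also gives a spanning subgraph $\partial'$ in which each vertex has lost at most $(\eta+\xi)n$ edges, each cluster is independent, and each pair of clusters is $\xi$-regular with density $0$ or greater than $\eta$. Let $\Gamma$ be the graph on $[t]$ formed by the pairs of positive density, and put $\mu_i=1/t$. By the choice of $\xi$, the standard embedding lemma~\cite{KS} gives the following.

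\begin{itemize}
\item[(E)] Let $G'$ be a graph with at most $s$ vertices. Assign to each vertex $y$ a subset $Z_y$ of a cluster, containing at least a $\beta\gamma_*$ proportion of it, so that adjacent vertices are assigned clusters adjacent in $\Gamma$. Then $\partial$ contains a copy of $G'$ with each $y$ in $Z_y$, avoiding any $f$ prescribed vertices.
\end{itemize}
Hence $\Gamma$ is $K_{m+3}$-free.

Let $v$ be typical. There are at least
\[
 (d+2\epsilon)\binom nk-\eta n^k-\xi n^k-2(\eta+\xi)n^k\ge\frac{d+\epsilon}{k!}\,n^k
\]
$k$-sets $Q$ disjoint from $V_*$ such that $Q\cup\{v\}$ is a clique of $\partial'$. Every cluster contains a typical vertex, so $p_k(\mu\mathbf 1_{N_\Gamma(i)})>d/k!$ for all $i$. If $\tau(G)=1$, we finish by taking $w\equiv1$. From now on assume that $G$ has a forest decomposition.

The \emph{density} of $v$ in a set $Y$ is $|N(v)\cap Y|/|Y|$. For typical $v$, let $\sigma_i(v)$ be its density in $V_i$. The count above gives $p_k(\sigma(v)\mu)\ge(d+\epsilon)/k!$. Let $\omega_i(v)$ be the largest multiple of $\eta$ not exceeding $\max\{0,\sigma_i(v)-\eta\}$. There are boundedly many possible vectors $\omega(v)$, so a single vector $\omega$ is shared by a set $X$ of typical vertices with $\chi(H[X])$ as large as we wish. Let $w_i$ be the least element of $W$ which is at least $\omega_i$. For $v\in X$ we have $\sigma_i(v)\le w_i+2\eta$, and so
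\[
 p_k(w\mu)\ge(d+\epsilon)/k!-2\eta>d/k!.
\]
It remains to prove admissibility. We begin with a density increment argument of the kind used in \cite{ABGKM,LT}.

\medskip
\noindent\textbf{Claim 1:} There are sets $Y_i\subseteq V_i$ with $|Y_i|\ge\beta|V_i|$, one for each $i$ with $\omega_i>0$, with the following property. Choose at most $s$ sets $Z$, each contained in some $Y_i$ and of size at least $\gamma_*|Y_i|$. Then the vertices which have density at least the corresponding $\omega_i+\eta/2$ in every chosen set span a subhypergraph of chromatic number greater than $K+f$.

\begin{proof}
Put $K_j=(K+f)(s+1)^{tJ+1-j}$. We start with $Y_i=V_i$ and $\chi(H[X])>K_0$, and maintain $\chi(H[X])>K_j$ after $j$ steps. We also maintain numbers $\rho_i$, initially $\omega_i+\eta$, such that every vertex of $X$ has density at least $\rho_i$ in $Y_i$.

Suppose that after $j$ steps there is a set $Z\subseteq Y_i$ with $|Z|\ge\gamma_*|Y_i|$ for which the set $X'$ of vertices in $X$ with density less than $\omega_i+\eta/2$ in $Z$ satisfies $\chi(H[X'])>K_{j+1}$. Every $v\in X'$ has
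\[
 |N(v)\cap(Y_i\setminus Z)|\ge\rho_i|Y_i\setminus Z|+\tfrac\eta2|Z|\ge\tfrac\eta2|Y_i|.
\]
Replace $X$ by $X'$, $Y_i$ by $Y_i\setminus Z$, and $\rho_i$ by $\rho_i+\eta\gamma_*/2$. Since densities are at most $1$, each $Y_i$ is changed at most $J$ times. So the process stops after $j\le tJ$ steps, with $|Y_i|\ge\beta|V_i|$.

At that point the vertices of $X$ which fail for any one set $Z$ span chromatic number at most $K_{j+1}$. Removing them for $s$ sets leaves chromatic number greater than $K_j-sK_{j+1}=K_{j+1}\ge K+f$.
\end{proof}

\noindent\textbf{Claim 2:} The graph $\Gamma$ contains none of the following.
\begin{enumerate}
\item[(a)] A clique of $m+2$ vertices, all with $\omega_i>0$.
\item[(b)] A clique of $m+1$ vertices, one with $\omega_i\ge1/r$ and the others with $\omega_i\ge1/2$.
\item[(c)] If $G$ is $r$-separable, a clique of $m+1$ vertices, one with $\omega_i>0$ and the others with $\omega_i\ge1-1/r$.
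\end{enumerate}

\begin{proof}
In case (a), use Claim 1 to choose $s$ distinct vertices one at a time, each with density at least $\eta/2$ in the common neighborhoods of the earlier ones in the $m+2$ sets $Y_i$. These common neighborhoods keep relative size at least $(\eta/2)^s\ge\gamma_*$. Put one color class of $G$ on the chosen vertices and embed the rest by (E). This gives $G\subseteq\partial$, a contradiction.

In cases (b) and (c), relabel the clique as $0,\dots,m$, with the distinguished vertex first. Take a forest decomposition of $G$, which in (c) witnesses separability. It suffices to find a copy of $G[T]^{(r)}$ in $H$ and, for every $i$ and $y\in I_i$, a set $Z_y\subseteq Y_i$ of size at least $\gamma_*|Y_i|$ which lies in $N(x)$ for every neighbor $x\in T$ of $y$. Indeed, (E) then embeds $G-T$ so that all edges of $G$ outside $G[T]$ are edges of $\partial$. Extending these edges one by one gives $G^{(r)}\subseteq H$, a contradiction.

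For (b), apply Claim 1 to $Y_0,\dots,Y_m$, and let $e$ be an edge of the resulting subhypergraph. The densities of its vertices in $Y_0$ sum to at least $1+r\eta/2$. So two of them, say $v_1$ and $v_2$, have a common neighborhood of relative size at least $\eta/r$ in $Y_0$. They also have one of relative size at least $\eta$ in each other $Y_i$. Order $e$ with $v_1,v_2$ first, and put
\[
 Y_e=\prod_{i=0}^m\bigl(Y_i\cap N(v_1)\cap N(v_2)\bigr)\subseteq\prod_{i=0}^mY_i,
\]
where the product has the uniform measure. Note that $|T|\ge2$, since $\chi(G)=m+3$. Extend $G[T]$ to a tree on $T$, color it properly with $1$ and $2$, and apply Lemma~\ref{tree}. The images of the vertices of $T$ have at least $\gamma|Y_i|$ common neighbors in each $Y_i$, as required.

For (c), start with $Z_y=Y_i$ for $y\in I_i$, and embed the components of $G[T]$ one at a time. Each step will shrink each $Z_y$ by a factor of at least $\gamma$, so throughout we have $|Z_y|\ge\gamma_*|Y_i|$. Let $T'$ be the next component. If it is a single vertex, attach a leaf of a different color. Apply Claim 1 to the current sets $Z_y$ and delete the at most $f$ vertices already used. The remaining subhypergraph has chromatic number greater than $K$. Order each of its edges arbitrarily as $e=(v_1,\dots,v_r)$, and define
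\[
 Z_y(e)=\begin{cases}
 Z_y\cap N(v_{c_y})&\text{if }y\in I_0,\\
 Z_y\cap N(v_1)\cap\dots\cap N(v_r)&\text{if }y\in I_1\cup\dots\cup I_m.
 \end{cases}
\]
Here $c_y$ is the color of the neighbors of $y$ in $T'$, and is arbitrary if there are none. In both cases $|Z_y(e)|\ge(\eta/2)|Z_y|$. Apply Lemma~\ref{tree} to $T'$ with $Y_e=\prod_yZ_y(e)\subseteq\prod_yZ_y$, and replace $Z_y$ by the intersection of the sets $Z_y(e)$ over the edges of the copy. The new set has at least $\gamma$ times the size of the old one. By Lemma~\ref{tree}(i), it lies in $N(x)$ for every neighbor $x\in V(T')$ of $y$.
\end{proof}

By (a), every clique has at most $m+1$ vertices of positive weight. If it has at most $m$, its total weight is at most $m$. Otherwise let $\omega_i\le\omega_j$ be the two smallest positive entries of $\omega$ on the clique. By (b), either $\omega_j<1/2$ or $\omega_i<1/r$. In the first case $w_i+w_j\le1$. In the second case $w_i+w_j\le1+1/r$, and if $G$ is $r$-separable then (c) gives $w_j\le1-1/r$, so $w_i+w_j\le1$. Thus the total weight is always at most $m+\tau(G)$.
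\end{proof}

\section{Admissible weighted graphs}\label{sec:weighted}

Our first lemma is a form of Zykov's symmetrization~\cite{Zy}, carried out greedily as in Erd\H{o}s's proof of Tur\'an's theorem~\cite{Er}. The greedy order gives an upper bound on the resulting masses, which we will need.

\begin{lemma}\label{greedy}
Let $\Phi(z)=\sum_Kc_K\prod_{x\in K}z_x$, where $K$ ranges over the cliques of a graph $\Gamma$, including the empty one, and $c_K\ge0$ whenever $|K|\ge2$. For every $\mu\ge0$ there is a vector $y\ge0$, supported on a clique and with the same sum as $\mu$, such that $\Phi(y)\ge\Phi(\mu)$ and $y_x\le\mu(V(\Gamma)\setminus N(x))$ for all $x$.
\end{lemma}

\begin{proof}
Suppose that we have chosen a clique with common neighborhood $R$, and that the current vector $z$ is supported on this clique and $R$, and agrees with $\mu$ on $R$. Initially the clique is empty and $z=\mu$. If $R\ne\emptyset$, choose $x\in R$ maximizing $\Phi_x=(\partial\Phi/\partial z_x)(z)$, and let $P=R\setminus N(x)$.

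Setting the coordinates in $P$ to zero lowers $\Phi$ by at most $\sum_{u\in P}z_u\Phi_u\le\mu(P)\Phi_x$, because the monomials counted more than once in this sum are nonnegative. It does not change $\Phi_x$, since $x$ has no neighbor in $P$. Now putting mass $\mu(P)$ on $x$ raises $\Phi$ by $\mu(P)\Phi_x$. Add $x$ to the clique, and repeat until $R$ is empty.
\end{proof}

Together with Maclaurin's inequality, this gives Zykov's bound: in a $K_{\ell+1}$-free graph of total mass $M$,
\begin{equation}\label{eq:zykov}
 p_j(\mu)\le\binom\ell j(M/\ell)^j.
\end{equation}

From now on $r\ge3$ and $\tau\in\{0,1/r\}$ are fixed and $m\to\infty$. Implied constants depend only on $r$. It is convenient to scale the total mass to $m$, so we put
\[
 \Theta=\frac{m^k\Lambda(\tau)}{k!},\qquad E_0=\binom{m-1}k,\qquad E_1=\binom m{k-1}.
\]
We write $y_{-i}$ for the vector $y$ with its $i$th coordinate deleted, and $\bar y_i=1-y_i$.

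\begin{lemma}\label{expand}
Let $y\in[0,\infty)^{m+2}$ have sum $m$ and satisfy $\sum_i|\bar y_i|=O(1)$. Then
\begin{equation}\label{eq:deg}
 \frac{e_k(y_{-i})-E_0}{E_1}=\bar y_i+\frac{k-1}{2m}\sum_jy_j\bar y_j+O\left(\frac{|\bar y_i|}m+\frac1{m^2}\right).
\end{equation}
If also $w\in[0,1]^{m+2}$ and $h=\sum_i(1-w_i)y_i=O(1)$, then
\begin{equation}\label{eq:base}
 \frac{e_k(wy)-E_0}{E_1}=1-h+O(1/m).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\mathbb R^n$ we have the identity
\[
 e_k(z)=\sum_{j=0}^k(-1)^j\binom{n-j}{k-j}e_j(\bar z),
\]
and $|e_j(\bar z)|\le(\sum_i|\bar z_i|)^j$. Take $z=y_{-i}$. Since $\sum_j\bar y_j=2$, we have
\[
 e_1(\bar z)=2-\bar y_i,\qquad
 e_2(\bar z)=2-\tfrac12\sum_j\bar y_j^2+O(|\bar y_i|)=1+\tfrac12\sum_jy_j\bar y_j+O(|\bar y_i|).
\]
Subtract the identity for $z=(1^{[m-1]},0,0)$, which has $e_k(z)=E_0$, $e_1(\bar z)=2$ and $e_2(\bar z)=1$. As $\binom{m-1}{k-2}=\frac{k-1}mE_1$, this gives \eqref{eq:deg}. For \eqref{eq:base}, compare $z=wy$, which has $e_1(\bar z)=2+h$, with $z=(1^{[m-1]},0,0,0)$.
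\end{proof}

We next locate the maximum in the definition of $\Lambda(\tau)$ and find its Lagrange multiplier. Let
\[
 g(y)=ky-\frac{k-1}2y^2.
\]
This function is strictly concave and increasing on $[0,1]$, with $g'(1)=1$. The equations
\begin{equation}\label{eq:kkt}
 (1-\tau)b_*+c_*=1,\qquad g'(b_*)=(1-\tau)\lambda,\qquad g'(c_*)=\lambda
\end{equation}
have a solution with $0<b_*,c_*<1$ and $\lambda>0$. Indeed, the function $g'(b)-(1-\tau)g'(1-(1-\tau)b)$ is positive at $b=0$. At $b=1$ it equals $1-k$ if $\tau=0$ and $1-k(k^2+1)/(k+1)^2$ if $\tau=1/r$, and both are negative for $k\ge2$. By strict concavity, $(b_*,c_*)$ is the unique maximizer of $g(b)+g(c)$ over the points of $[0,1]^2$ with $(1-\tau)b+c\le1$. Put $\varphi=g(b_*)+g(c_*)$.

\begin{lemma}\label{optimum}
We have $\Theta=E_0+(\varphi+o(1))E_1/m$. For large $m$, the two terms in the definition of $\Lambda(\tau)$ are equal at every maximizer. Moreover, there are numbers $\lambda_m\to\lambda$ such that, for large $m$, all $(b,c)\in[0,2]^2$ and $a=1-(b+c)/m$,
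\begin{equation}\label{eq:cert}
 \lambda_m\bigl(e_k(a^{[m]},\tau b)-\Theta\bigr)+ma\bigl(e_k(a^{[m-1]},b,c)-\Theta\bigr)\le0.
\end{equation}
\end{lemma}

\begin{proof}
With $a=1-(b+c)/m$, define
\[
 \alpha_m(b,c)=\frac{e_k(a^{[m]},\tau b)-E_0}{E_1},\qquad
 \beta_m(b,c)=m\cdot\frac{e_k(a^{[m-1]},b,c)-E_0}{E_1}.
\]
By Lemma~\ref{expand}, these converge uniformly on $[0,2]^2$ to $\alpha=1-(1-\tau)b-c$ and $\beta=g(b)+g(c)$. They are polynomials of degree at most $k$, so their derivatives converge uniformly too. By the definition of $\Lambda(\tau)$,
\[
 \varphi_m:=\frac{m(\Theta-E_0)}{E_1}=\max_{0\le b,c\le a}\min\{m\alpha_m,\beta_m\}.
\]
Let $(b_m,c_m)$ be a maximizer, and let $a_m$ be the corresponding value of $a$. Testing points near $(b_*,c_*)$ with $\alpha>0$ shows that $\liminf\varphi_m\ge\varphi>0$. So every limit point of $(b_m,c_m)$ lies in $[0,1]^2$ and has $\alpha\ge0$ and $\beta\ge\varphi$. Hence $(b_m,c_m)\to(b_*,c_*)$ and $\varphi_m\to\varphi$.

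For large $m$ the maximizer is therefore an interior point at which $\nabla\alpha_m$ and $\nabla\beta_m$ are nonzero. At that point $m\alpha_m=\beta_m=\varphi_m$ and the two gradients point in opposite directions, since otherwise a small move would increase the minimum. Define $\lambda_m$ by $\lambda_m\nabla\alpha_m+a_m\nabla\beta_m=0$. Then $\lambda_m\to\lambda$ by \eqref{eq:kkt}.

The left side of \eqref{eq:cert}, divided by $E_1$, is
\[
 \lambda_m(\alpha_m-\varphi_m/m)+a(\beta_m-\varphi_m).
\]
This function and its gradient vanish at $(b_m,c_m)$. Its Hessian converges uniformly on $[0,2]^2$ to $-(k-1)I$. For large $m$ it is thus concave on the square, and so nonpositive there.
\end{proof}

\begin{lemma}\label{extremal}
For large $m$, every $\tau$-admissible weighted graph of total mass $m$ has value at most $\Theta$.
\end{lemma}

\begin{proof}
Suppose that $(\Gamma,\mu,w)$ has value greater than $\Theta$. Each neighborhood is $K_{m+2}$-free and $\Theta\ge E_0$, so \eqref{eq:zykov} gives
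\begin{equation}\label{eq:nondeg}
 \mu(N(x))\ge(m+1)\left(\frac{(m+1-k)(m-k)}{(m+1)m}\right)^{1/k}=m-1-O(1/m)
\end{equation}
for every $x$. Consider the polynomial
\[
 \Psi(z)=\lambda_m\bigl(p_k(wz)-\Theta\bigr)+\sum_{x:\,w_x=1}z_x\bigl(p_k(z\mathbf 1_{N(x)})-\Theta\bigr).
\]
It has the form required in Lemma~\ref{greedy}, and $\Psi(\mu)>0$. Apply that lemma, and pad the resulting clique to $m+2$ vertices with new vertices of zero mass and zero weight. We obtain $y\in[0,\infty)^{m+2}$ with sum $m$ and weights $w_1,\dots,w_{m+2}$ such that, with $A=\{i:w_i=1\}$,
\begin{equation}\label{eq:psi}
 \Psi(y)=\lambda_m\bigl(e_k(wy)-\Theta\bigr)+\sum_{i\in A}y_i\bigl(e_k(y_{-i})-\Theta\bigr)>0.
\end{equation}
By \eqref{eq:nondeg}, $y_i\le1+O(1/m)$ for all $i$. Since $\sum_i\bar y_i=2$, it follows that $\sum_i|\bar y_i|=O(1)$. Put $u_i=1-w_i$ and $h=\sum_iu_iy_i$. By admissibility, $\sum_iu_i\ge2-\tau$ and some $u_i$ equals $1$.

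\medskip
\noindent\textbf{Claim 1:} The quantities $h$, $\sum_{i\notin A}y_i$ and $m+2-|A|$ are all $O(1)$.

\begin{proof}
By \eqref{eq:deg} and Lemma~\ref{optimum}, the sum over $A$ in \eqref{eq:psi} is $O(E_1)$. Also
\[
 e_k(wy)\le\frac{(m-h)^k}{k!}\le\frac{m^k}{k!}-\frac{hm^{k-1}}{k!}\le\Theta+O(E_1)-\frac{hE_1}k.
\]
So \eqref{eq:psi} forces $h=O(1)$. For $i\notin A$ we have $u_i\ge1/r$, whence $\sum_{i\notin A}y_i\le rh$. Finally, $m+2-|A|=\sum_{i\notin A}(y_i+\bar y_i)=O(1)$.
\end{proof}

\noindent\textbf{Claim 2:} For large $m$, the weight vector is a permutation of $(1^{[m]},\tau,0)$.

\begin{proof}
Substitute \eqref{eq:deg} and \eqref{eq:base} into \eqref{eq:psi}. By Claim 1 and Lemma~\ref{optimum},
\[
 \frac{\Psi(y)}{E_1}=\lambda(1-h)+\sum_{i\in A}y_i\bar y_i+\frac{k-1}2\sum_jy_j\bar y_j-\varphi+o(1).
\]
Add $g(1)(2-\sum_j\bar y_j)=0$ and use $g(1)=(k+1)/2$. This gives
\begin{equation}\label{eq:split}
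 \frac{\Psi(y)}{E_1}=\lambda+2g(1)-\varphi-g(1)\sum_{i\in A}\bar y_i^2+\sum_{i\notin A}\bigl(g(y_i)-g(1)-\lambda u_iy_i\bigr)+o(1).
\end{equation}
For $0\le u\le1$ define
\[
 \psi(u)=\max_{0\le z\le1}\bigl(g(z)-g(1)-\lambda uz\bigr).
\]
By \eqref{eq:kkt}, the maximum is attained only at $b_*$ when $u=1-\tau$, and only at $c_*$ when $u=1$. So $\psi(1-\tau)+\psi(1)=\varphi-2g(1)-\lambda$. The last sum in \eqref{eq:split} has $O(1)$ terms, each with $y_i\le1+O(1/m)$. Therefore
\begin{equation}\label{eq:gap}
 0<\frac{\Psi(y)}{E_1}\le\sum_{i\notin A}\psi(u_i)-\psi(1-\tau)-\psi(1)+o(1).
\end{equation}

We have $\psi(0)=0$, and $\psi$ is strictly decreasing because the maximizing $z$ is always at least $c_*>0$. Moreover,
\begin{equation}\label{eq:chord}
 \psi(\theta(1-\tau))<\theta\,\psi(1-\tau)\qquad\text{for }0<\theta<1.
\end{equation}
Indeed, the function maximized on the left is
\[
 (1-\theta)\bigl(g(z)-g(1)\bigr)+\theta\bigl(g(z)-g(1)-\lambda(1-\tau)z\bigr).
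\]
Its first term is largest only at $z=1$, and its second only at $z=b_*<1$.

Set aside one index with $u_i=1$. The other $u_i$ sum to at least $1-\tau$. If one of them is at least $1-\tau$, then their $\psi$-values sum to at most $\psi(1-\tau)$ by monotonicity, with equality only if it equals $1-\tau$ and the rest vanish. If all are less than $1-\tau$, then their $\psi$-values sum to less than $\psi(1-\tau)$ by \eqref{eq:chord}.

By Claim 1 and the finiteness of $W$, the multiset $\{u_i:i\notin A\}$ belongs to a finite list independent of $m$. For every multiset other than $\{1-\tau,1\}$, the right side of \eqref{eq:gap} is thus at most a negative constant plus $o(1)$. The claim follows.
\end{proof}

Order the coordinates so that $w=(1^{[m]},\tau,0)$. The polynomial \eqref{eq:psi} is multilinear and symmetric in $y_1,\dots,y_m$, and its terms of degree at least two have nonnegative coefficients. Replacing two of these coordinates by their mean therefore does not decrease it. Iterating and passing to the limit, we get $\Psi(y)\le\Psi(a^{[m]},b,c)$, where $b=y_{m+1}\le2$, $c=y_{m+2}\le2$ and $a=1-(b+c)/m$. The right side is nonpositive by \eqref{eq:cert}, contradicting \eqref{eq:psi}.
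\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Lemma~\ref{lower}. If $\tau(G)<1$, the upper bound follows from Lemmas~\ref{reduce} and~\ref{extremal}, after multiplying all masses by $m$.

For $\tau=1$, the constraints in the definition of $\Lambda(1)$ force $a\ge1/(m+2)$. By Maclaurin's inequality the maximum is attained at $a=b=c$, which gives the stated formula. In a $K_{m+3}$-free graph of total mass $1$, \eqref{eq:zykov} gives
\[
 \sum_x\mu_x\,p_k(\mu\mathbf 1_{N(x)})=r\,p_r(\mu)\le r\binom{m+2}r(m+2)^{-r}=\frac{\Lambda(1)}{k!}.
\]
With Lemma~\ref{reduce}, this proves the upper bound when $\tau(G)=1$, for every $m\ge1$.

Next we compare the values. The quantity $m(m^k\Lambda(\tau)/k!-E_0)/E_1$ tends to $\varphi=\varphi(\tau)$ for $\tau\in\{0,1/r\}$ by Lemma~\ref{optimum}, and to $k+1=2g(1)$ for $\tau=1$ by \eqref{eq:deg}. The maximizer $(1/2,1/2)$ for $\tau=0$ is feasible but not optimal for $\tau=1/r$. Hence $\varphi(0)<\varphi(1/r)<2g(1)$, and the three values are distinct for large $m$.

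Finally let $\tau=0$. Averaging distinct $b$ and $c$ fixes the first term in the definition of $\Lambda(0)$ and increases the second. By Lemma~\ref{optimum} the terms are equal at every maximizer, so a maximizer has $b=c$. With $x=b/a$, equality of the terms reads
\[
 2x\binom{m-1}{k-1}+x^2\binom{m-1}{k-2}=\binom{m-1}{k-1}.
\]
Its positive root is the stated $x$, and $a=1/(m+2x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Here $r=3$ and $m=1$. We first bound the value of a $\tau$-admissible weighted graph of total mass $1$, where $\tau<1$. Let $S$ be the set of vertices of positive weight, and let $\sigma=\mu(S)$. We may assume that $S$ spans an edge. It spans no triangle, and every edge $xy$ has $w_xw_y\le\rho:=(1+\tau)^2/4$. So $2p_2(w\mu)\le\rho\sigma^2/2$ by \eqref{eq:zykov}.

One end $x$ of an edge in $S$ has $\mu(N(x)\cap S)\le\sigma/2$. The graph induced on $N(x)$ is triangle-free, and $N(x)\cap S$ is independent. Add an isolated vertex to bring the mass of this independent set up to $\sigma/2$. The total mass is then at most $1-\sigma/2$. Let $\nu\ge\sigma/2$ be the largest mass of an independent set. Since neighborhoods are independent, $p_2(\mu\mathbf 1_{N(x)})\le\nu(1-\sigma/2-\nu)$. If $\sigma\ge2/3$, this is at most $\sigma(1-\sigma)/2$.

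Use the first bound when $\sigma\le2/(2+\rho)$ and the second otherwise. In both cases twice the value is at most $2\rho/(2+\rho)^2$. By Lemma~\ref{reduce}, a $4$-chromatic graph $G$ has $\dchi(G^{(3)})\le8/81$ if $\tau(G)=0$, and $\dchi(G^{(3)})\le18/121$ if $\tau(G)=1/3$. We now give four graphs with different thresholds.

The graph $K_{2,2,2,2}$ has $\tau=1$, so its expansion has threshold $2/9$.

The graph $K_4$ has $\tau=1/3$. Lemma~\ref{lower}, with $a=b=3/7$ and $c=1/7$ as a test point, places the threshold of its expansion in $[6/49,18/121]$.

The wheel with a rim of length five has $\tau=0$, so its expansion has threshold at most $8/81$. To see that the threshold is positive, use the construction of Lemma~\ref{lower} with $a=b=c=1/3$, but join each $v\in V(B)$ only to the blowup of $Z(v)$ in both $P_0$ and $P_1$. The minimum degree is at least a constant times $n^2$, independently of $K$. A copy of the expanded wheel would give a forest decomposition whose forest has an edge $uv$ with $Z(u)\cap Z(v)=\emptyset$. This edge would lie in no triangle of the wheel, which is impossible.

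Lastly, take disjoint copies of $K_1$, $K_2$ and $C_5$, and for each choice of one vertex from each of them add a new vertex adjacent to the three chosen. This is Zykov's $4$-chromatic graph~\cite{Zy}. Let $I_1$ be the set of new vertices, let $I_0$ be two nonadjacent vertices of $C_5$, and let $T$ be the rest. Every vertex outside $T$ has at most one neighbor in each component of the forest on $T$. Put $T,I_0,I_1$ into parts $V_1,V_2,V_3$. Put the added vertex of each edge into $V_1$ if the edge lies in $T$, and into the part missed by the edge otherwise. This partition satisfies the criterion of Gishboliner and Wei~\cite{GW}, so the expansion has threshold $0$.

Since $8/81<6/49$ and $18/121<2/9$, the four thresholds are different.
\end{proof}

\end{document}
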